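\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mat}{\mathrm M}

\title[Commuting graphs of finite matrix rings]{A short proof that finite matrix rings are determined by their commuting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Shahverdi and V.~Shahverdi proved that a full matrix ring of even size over a finite field is determined, among rings with identity, by its commuting graph. We give a much shorter proof: a minimal ideal contains an element with a large centralizer, and it suffices to compare this centralizer with the least and greatest degrees of the graph. A refinement of the same count works in every size and proves the conjecture of Akbari, Ghandehari, Hadian and Mohammadian in full.
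\end{abstract}
\maketitle

\section{Introduction}

All rings have an identity, and ideals are two-sided. The \emph{commuting graph} $\Gamma(R)$ of a noncommutative ring $R$ has vertex set $R\setminus Z(R)$, and two distinct vertices are adjacent when they commute. Throughout, $F$ is a finite field with $q$ elements and $m\geq2$.

Akbari, Ghandehari, Hadian and Mohammadian \cite{AGHM} conjectured that $\Gamma(R)\cong\Gamma(\Mat_m(F))$ implies $R\cong\Mat_m(F)$. Abdollahi \cite{A} proved that it implies $|R|=q^{m^2}$. Mohammadian \cite{M} proved the conjecture for $m=2$ over every finite field, and Dorbidi \cite{D} proved it for $m=2^a3^b$ with $a\geq1$. Dorbidi and Manaviyat \cite{DM} treated $m=3$ when $Z(R)$ is a field. The strongest previous result is the following theorem of H.~Shahverdi and V.~Shahverdi.

\begin{theorem}[\cite{SS}]\label{thm:even}
If $m$ is even and $\Gamma(R)\cong\Gamma(\Mat_m(F))$, then $R\cong\Mat_m(F)$.
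\end{theorem}

The proof in \cite{SS} uses both \cite{A} and \cite{M}. It first shows that $Z(R)$ is a field. It then uses the Skolem--Noether theorem and a computation of normalizers to count the centralizers isomorphic to $\Mat_2(E)$, where $[E:F]=m/2$. The group $1+J(R)$ acts freely on these centralizers, so the $p$-adic valuation of their number bounds the Jacobson radical $J(R)$. Finally, one centralizer is transferred to $R/J(R)$, where the double centralizer theorem is applied.

\subsection*{What is new}
Section~\ref{sec:short} is a complete, simpler proof of Theorem~\ref{thm:even}. We keep the opening observation of \cite{SS}, that the case $m=2$ makes $Z(R)$ a field, and we include its proof. Everything after that is replaced by counting the entries in one row and one column of a block-diagonal matrix. No group action, normalizer, valuation, Skolem--Noether theorem or double centralizer theorem appears, and \cite{A} is not needed.

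The count does not depend on the parity of $m$. Section~\ref{sec:all}, which is not needed for Theorem~\ref{thm:even}, refines it to allow an arbitrary center. This gives the whole conjecture, which to our knowledge was open for odd $m$.

\begin{theorem}\label{thm:all}
For every $m\geq2$, if $\Gamma(R)\cong\Gamma(\Mat_m(F))$, then $R\cong\Mat_m(F)$.
\end{theorem}

The proof of Theorem~\ref{thm:all} uses \cite{A} but not \cite{M}. For $m\geq3$ it needs no earlier theorem on commuting graphs at all (Remark~\ref{rem:order}).

\section{The short proof}\label{sec:short}

Write $C_R(x)$ for the centralizer of $x$. For an additive subgroup $A$ of $R$, put $[A,x]=\{ax-xa:a\in A\}$. The additive map $r\mapsto rx-xr$ has kernel $C_R(x)$, so $|C_R(x)|\,|[R,x]|=|R|$ when $R$ is finite. We use two textbook facts.

\begin{enumerate}
\item[(A)] Every centralizer of an element of $\Mat_n(K)$, with $K$ a field, has dimension at least $n$; equality holds for a single Jordan block. The centralizer of a nonscalar matrix has codimension at least $2n-2$; equality holds for $\operatorname{diag}(1,0,\dots,0)$.
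\item[(B)] The Jacobson radical $J$ of a finite ring $R$ is nilpotent, and $\bar R=R/J$ is a product of matrix rings $\Mat_n(K)$ over finite fields (see \cite{L}).
\end{enumerate}
Fact (A) follows from Frobenius's formula: the dimension of the centralizer is $\sum\lambda_i^2$, where $\lambda$ is a partition of $n$ whose number of parts is the degree of the minimal polynomial. It gives the least and greatest degrees of $\Gamma(\Mat_m(F))$, which were determined in \cite{AGHM}.

We call the factors in (B) \emph{blocks} and view the elements of $\bar R$ as block-diagonal matrices. Let $\bar e_1,\dots,\bar e_s$ be the diagonal matrix units, and let $D\subseteq\bar R$ be the ring of diagonal matrices. Thus $|D|$ is the product of the numbers $|K|^n$ over all blocks. For every $x\in R$, the group $[R,x]$ maps onto $[\bar R,\bar x]$. Applying (A) in each block, we get
\begin{equation}\label{eq:diag}
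|C_R(x)|=|R:[R,x]|\ \geq\ |\bar R:[\bar R,\bar x]|=|C_{\bar R}(\bar x)|\ \geq\ |D|.
\end{equation}
Let $L_{ij}=\{r\in R:\bar r\bar e_i=0=\bar e_j\bar r\}$. This is the additive group of those $r$ for which column $i$ and row $j$ of $\bar r$ vanish, and $1\notin L_{ij}$. Counting the entries in that column and row gives
\begin{equation}\label{eq:cross}
\begin{aligned}
|R:L_{ij}|&\leq|D| &&\text{if $i,j$ belong to different blocks,}\\
|R:L_{ij}|&=|K|^{2n-1} &&\text{if $i,j$ belong to the same block $\Mat_n(K)$.}
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:field}
If $\Gamma(R)\cong\Gamma(\Mat_m(F))$ and $Z(R)\cong F$, then $R\cong\Mat_m(F)$.
\end{proposition}

\begin{proof}
Identify $Z(R)$ with $F$. Counting vertices gives $|R|=q^{m^2}$. In either graph, the degree of a vertex is the order of its centralizer minus $q+1$. So by (A), some centralizer in $R$ has order $q^m$, and every noncentral element has a centralizer of index at least $q^{2m-2}$. In particular, $|D|\leq q^m$ by \eqref{eq:diag}.

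Let $I$ be a minimal nonzero ideal of $R$, possibly $R$ itself. Since $J$ is nilpotent, $JI=IJ=0$. Hence $\bar R$ acts on both sides of $I$, and $I=\sum_{i,j}\bar e_iI\bar e_j$. Also $I\not\subseteq F$, since otherwise $I$ would contain a unit and $R=I=F$. So some $\bar e_iI\bar e_j$ contains a noncentral element $z$.

Every $r\in L_{ij}$ satisfies $rz=0=zr$. Thus $C_R(z)$ contains both $L_{ij}$ and $1$, and
\[
|D|\leq q^m\leq q^{2m-2}\leq|R:C_R(z)|<|R:L_{ij}|.
\]
By \eqref{eq:cross}, $i$ and $j$ belong to the same block $\Mat_n(K)$. Put $d=[K:F]$. Then $nd\leq m$, because $|K|^n\leq|D|$. Therefore
\begin{equation}\label{eq:squeeze}
2m-2<(2n-1)d\leq 2m-d.
\end{equation}
This forces $d=1$, and then $n=m$. So $R$ has a quotient $\Mat_m(F)$ of the same order as $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The case $m=2$ is \cite{M}. For $m>2$ we show that $Z(R)\cong F$, following the idea of \cite{SS}. Let $E=F[\alpha]$ be a field of degree $m/2$ over $F$, and identify $F^m$ with $E^2$. Multiplication by $\alpha$ is a nonscalar element of $\Mat_m(F)$ with centralizer $\Mat_2(E)$. Let $C$ be the centralizer in $R$ of the corresponding vertex.

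The graph isomorphism maps $\Mat_2(E)\setminus F$ onto $C\setminus Z(R)$. Deleting from each of these sets the vertices adjacent to all its other vertices, we obtain $\Gamma(\Mat_2(E))\cong\Gamma(C)$. Hence $C\cong\Mat_2(E)$ by \cite{M}, and comparing the sizes of the two sets gives $|Z(R)|=q$. Moreover, $Z(R)$ is a subring of the finite field $Z(C)$, so it is a field. Proposition~\ref{prop:field} now applies.
\end{proof}

\section{All sizes}\label{sec:all}

If the center is not known to be a field, a minimal ideal may be central. We therefore use an ideal that is minimal among the noncentral ones.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $Z=Z(R)$. By \cite{A}, $|R|=q^{m^2}$, and counting vertices gives $|Z|=q$. Comparing degrees and using (A), we find
\begin{equation}\label{eq:extremes}
\min_{x\notin Z}|[R,x]|=q^{2m-2},\qquad \max_{x\notin Z}|[R,x]|=q^{m^2-m}.
\end{equation}
We use nothing else about the graph. As before, \eqref{eq:diag} gives $|D|\leq q^m$.

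Since $J$ is nilpotent, the matrix units of $\bar R$ lift to $R$ (see \cite[\S21]{L}). That is, there are lifts $e_{ij}$, for $i,j$ in a common block, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $\sum_ie_{ii}=1$. Write $e_i=e_{ii}$.

\smallskip
\emph{Step 1: two observations about the center.} First, if $N\subseteq Z$ is an ideal of $R$, then
\begin{equation}\label{eq:kill}
e_iN=Ne_i=0\quad\text{whenever $i$ belongs to a block of size $n\geq2$.}
\end{equation}
Indeed, take $j\neq i$ in that block and $c\in N$. Since $ce_j\in N$ is central, we have $ce_i=e_{ij}(ce_j)e_{ji}=ce_je_i=0$. Second,
\begin{equation}\label{eq:room}
|D|\,|Z\cap J|\leq q^{2m-2}.
\end{equation}
For $m\geq3$ this holds because $m+1\leq2m-2$. For $m=2$, choose $a_i\in e_iRe_i$ whose image generates the multiplicative group of the field $\bar e_i\bar R\bar e_i$. The commutative ring $Z[a_1,\dots,a_s]$ contains $Z\cap J$, and its image in $\bar R$ contains $D$. It either equals $Z$ or lies in the centralizer of a noncentral element, so its order is at most $q^2$ by \eqref{eq:extremes}. This proves \eqref{eq:room}.

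\smallskip
Call a block $S=\Mat_n(K)$ \emph{large} if $n\geq2$ and $|S|^2>|R|$. At most one block is large.

\smallskip
\emph{Step 2: every ideal $I\not\subseteq Z$ has nonzero image in a large block.} We may assume that $I$ is minimal among the ideals not contained in $Z$. The ideals $JI$ and $IJ$ are properly contained in $I$, so $N=JI+IJ\subseteq Z\cap J$. Choose a noncentral $z$ in some $e_iIe_j$, and put $L=L_{ij}$. For $r\in L$ we have $re_i,e_jr\in J$, so
\[
[L,z]\subseteq Ne_j+e_iN\subseteq Z\cap J.
\]
The surjection $R/L\to[R,z]/[L,z]$ induced by $r\mapsto rz-zr$ kills the nonzero class of $1$. Hence
\begin{equation}\label{eq:count}
q^{2m-2}\leq|[R,z]|<|R:L|\,|[L,z]|.
\end{equation}
Together with \eqref{eq:room}, this gives $|R:L|>|D|$. By \eqref{eq:cross}, $i$ and $j$ belong to one block $S=\Mat_n(K)$. Here $n\geq2$, since $|K|^{2n-1}>|D|\geq|K|^n$.

Now \eqref{eq:kill} gives $[L,z]=0$. Thus \eqref{eq:count} and $|K|^n\leq q^m$ yield \eqref{eq:squeeze} again, this time for the positive real number $d=\log_q|K|$. It follows that $d<2$. So $2m-2<2(2n-1)$, that is, $2n\geq m+1$. Consequently
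\[
2n^2d>\tfrac12(2n+1)(2n-1)d>(m+2)(m-1)\geq m^2,
\]
and $S$ is large.

It remains to show that $z\notin J$, for then $\bar z$ is a nonzero element of $S$. Suppose that $z\in J$. For each of the $n^2$ pairs $k,l$ in the block, $w=e_{ki}ze_{jl}$ is a nonzero element of $e_kJe_l$. The ring $e_kRe_k$ is local with residue field $K$, and none of its units annihilates $w$. Hence $|e_kJe_l|\geq|e_kRe_kw|\geq|K|$. The sum of the groups $e_kJe_l$ is direct, so $|J|\geq|S|$. Then $|R|=|J|\,|\bar R|\geq|S|^2$, a contradiction.

\smallskip
\emph{Step 3: conclusion.} Step 2 with $I=R$ shows that there is a large block $S=\Mat_n(K)$. Let $P$ be the kernel of $R\to S$. Since $S$ is the only large block, Step 2 gives $P\subseteq Z$. Let $e$ be the sum of the $e_i$ belonging to $S$. Then $1-e\in P$, so $e$ is central, and $Pe=0$ by \eqref{eq:kill}. Thus $P=R(1-e)$ and $R\cong S\times P$, with $P$ commutative and possibly zero. By (A), the equations \eqref{eq:extremes} now read
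\[
|K|^{2n-2}=q^{2m-2},\qquad |K|^{n^2-n}=q^{m^2-m}.
\]
Taking logarithms and dividing gives $n=m$, and then $|K|=q$. Hence $|S|=|R|$ and $R\cong\Mat_m(F)$.
\end{proof}

\begin{remark}\label{rem:order}
For $m\geq3$, the result quoted from \cite{A} has the following short proof. The center $Z$ is finite, since a nontrivial coset of $Z$ consists of vertices. Put $t=(q^2-q)/|Z|$. If $A\subseteq\Mat_m(F)$ is the centralizer of a set of vertices, then the graph isomorphism maps $A\setminus F$ onto $A'\setminus Z$, where $A'$ is the centralizer of the corresponding set in $R$. So $A'/Z$ is an additive subgroup of $R/Z$ of order $1+(|A|-q)/|Z|$.

Let $E_{11},E_{22}$ be the first two diagonal matrix units of $\Mat_m(F)$. Each of the algebras $F[E_{11}]$, $F[E_{22}]$ and $F[E_{11},E_{22}]$ is the centralizer of its own (block-diagonal) centralizer, and their dimensions are $2$, $2$ and $3$. They give subgroups of orders $t+1$, $t+1$ and $t+1+tq$; in particular, $t$ is a positive integer. The first two meet trivially and lie in the third, so $(t+1)^2$ divides $t+1+tq$. It follows that $q=(t+1)u$ for an integer $u\equiv1\pmod{t+1}$. Since $q$ is a prime power, $u=1$. Thus $|Z|=q$ and $|R|=q^{m^2}$.
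\end{remark}

\begin{thebibliography}{9}

\bibitem{A} A.~Abdollahi, \emph{Commuting graphs of full matrix rings over finite fields}, Linear Algebra Appl. \textbf{428} (2008), 2947--2954.

\bibitem{AGHM} S.~Akbari, M.~Ghandehari, M.~Hadian and A.~Mohammadian, \emph{On commuting graphs of semisimple rings}, Linear Algebra Appl. \textbf{390} (2004), 345--355.

\bibitem{D} H.~R.~Dorbidi, \emph{On a conjecture about the commuting graphs of finite matrix rings}, Finite Fields Appl. \textbf{56} (2019).

\bibitem{DM} H.~R.~Dorbidi and R.~Manaviyat, \emph{The commuting graph of the ring $M_3(F_q)$}, Linear Multilinear Algebra \textbf{72} (2024).

\bibitem{L} T.~Y.~Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{M} A.~Mohammadian, \emph{On commuting graphs of finite matrix rings}, Comm. Algebra \textbf{38} (2010), 988--994.

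\bibitem{SS} H.~Shahverdi and V.~Shahverdi, \emph{Finite matrix rings of even size are determined by their commuting graphs}, arXiv:2610.37150 (2026).

\end{thebibliography}

\end{document}
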